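\documentclass[10pt,aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sc}{S_{\rm crit}}
\newcommand{\Et}{E_{\rm tot}}
\newcommand{\Jt}{J_{\rm tot}}

\begin{document}

\title{Exact results on the capture and precession of spinning particles around rotating hairy black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically how a radial deformation of the Kerr mass function changes the spin at which an
orbiting body is captured. For gravitational-decoupling hair, a rise of this threshold was recently found by
evolving a few orbits for a finite time. We derive an exact identity that reduces the effect of the hair, at
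fixed turning points, to the convexity of one explicit function. We prove this convexity for electric charge,
for power-law hair and, under explicit conditions, for the decoupling hair. At any black-hole spin,
eccentricity and inclination, such hair moves the separatrix inward, raises the capture threshold of a slowly
spinning body, and strictly lowers the frequency ratio $\Omega_\theta/\Omega_r$. A smaller effective mass alone
does not suffice and can lower the threshold. For co-rotating equatorial orbits we prove the rise to all orders
in the spin and in the hair. For turning points at $4M$ and $12M$ and $a=0.9M$, the equatorial threshold is
$S\simeq0.82$ in Kerr, whereas the hair $(\alpha,\beta)=(0.9,0.8)$ removes capture altogether. Finally, on the
curve where the horizon becomes degenerate we obtain a bound for inclined orbits that is exact in the spin and
holds for every spin direction and for all time. For the same turning points and an inclination of $15^\circ$,
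it excludes horizon crossing up to $S\simeq0.9$--$1.0$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Gravitational-wave astronomy allows the geometry of a black hole to be measured from the motion of its
companion~\cite{Abbott2016}. The most precise measurements are expected from extreme-mass-ratio inspirals
(EMRIs), whose signals record the orbital frequencies up to the moment of plunge~\cite{Babak2017}. To use them as
tests of the Kerr metric, one must know how a deformation shifts both the frequencies and the plunge.

A much studied example is the rotating hairy black hole of gravitational decoupling~\cite{Contreras2021}. Fluxes
from its circular orbits were computed in Ref.~\cite{ZiLi2023}. Yang \emph{et al.}~\cite{Yang2026} have recently
evaluated its generic geodesics, resonances and separatrix. They observed numerically, at $a=0.9M$, that the
innermost stable circular orbit shrinks as the hair grows.

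A spinning secondary follows the Mathisson--Papapetrou--Dixon (MPD)
equations~\cite{Mathisson1937,Papapetrou1951,Dixon1970}. Their equatorial sector has long been solved exactly in
the Kerr and Kerr--Newman spacetimes~\cite{Tod1976,Hojman1977,Saijo1998}. Generic motion was separated at linear
order in the spin by Skoup\'y and Witzany for Kerr~\cite{Skoupy2025}, and by Seenivasan \emph{et al.} for all
spacetimes with a nondegenerate Killing--Yano tensor~\cite{Seenivasan2026}. These solutions describe the motion
in a given background. Comparing the same orbit in two backgrounds is a separate problem.

Dalui and Ge~\cite{DaluiGe2026} made this comparison numerically, following their study of chaos in the same
system~\cite{DaluiGeChaos}. Their reference orbit has $a=0.9M$, turning points at $4M$ and $12M$, an inclination
of $15^\circ$ and one fixed spin direction. The smallest spin leading to capture within $5000M$ was $S\simeq0.66$
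in Kerr. It rose to $0.87$--$0.93$ near the boundary of the black-hole region, and exceeded $1$ at one grid
point. They attributed the rise to the smaller effective mass near the hole, and found that the hair enters the
waveform mainly as a dephasing.

The sign of the effect is not obvious. The hair weakens the attraction, but an orbit with the same turning
points then has less angular momentum and a lower centrifugal barrier. We ask which effect wins, for general
orbits and general mass functions.

The answer is governed by a convexity property of the deformation. When it holds, the separatrix moves inward
and the pericenter precession decreases, at every inclination. The same property controls the equatorial capture
threshold to all orders in the spin, and enough hair can make that threshold infinite. For inclined orbits at
finite spin we obtain a bound on the horizon boundary, using an idea of Wald~\cite{Wald1972,Wald1974} and
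Needham~\cite{Needham1980}. Monotonicity at finite inclination and finite spin together remains open.

Sections~\ref{sec:metric} and~\ref{sec:mpd} describe the background and the conserved charges.
Section~\ref{sec:setup} derives the comparison identity and Sec.~\ref{sec:results} draws its consequences, which
are discussed in Secs.~\ref{sec:disc} and~\ref{sec:concl}. Appendix~\ref{app:convex} contains the convexity
estimates. We set $G=c=M=1$ and take the signature $(-,+,+,+)$. Numbers not quoted from the literature are hand
evaluations of the displayed formulas.

\section{Rotating background with a radial mass function}
\label{sec:metric}

We consider the G\"urses--G\"ursey metrics~\cite{Gurses1975}, with orthonormal coframe
\begin{align}
e^0&=\sqrt{\Delta/\Sigma}\;\omega^0, & e^1&=\sqrt{\Sigma/\Delta}\;\dd r,\nonumber\\
e^2&=\sqrt\Sigma\,\dd\theta, & e^3&=\sin\theta\;\omega^3/\sqrt\Sigma .
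\label{eq:metric}
\end{align}
Here $\omega^0=\dd t-a\sin^2\theta\,\dd\phi$, $\omega^3=(r^2+a^2)\dd\phi-a\,\dd t$, $\Sigma=r^2+a^2\cos^2\theta$
and $a\ge0$. We use $x=r^2$ as the radial variable. A subscript $x$ denotes $\partial/\partial x$ and a prime
denotes $\partial/\partial r$. The mass function $\tilde m=1-h/2r$ enters through
\begin{equation}
\Delta=x-2r+a^2+h,\qquad h=x\,\eta .
\end{equation}
The decoupling hair of Refs.~\cite{Contreras2021,DaluiGe2026} is
\begin{equation}
\eta=\alpha\,e^{-r/\ell},\qquad \ell=1-\beta/2 .
\label{eq:hair}
\end{equation}
We also need
\begin{equation}
f=\frac{\Delta-a^2}{x},\qquad \gamma=f_x=\frac1{r^3}+\eta_x .
\end{equation}

We assume that there is a horizon, at the largest root $r_+$ of $\Delta$, and that $\Delta_{xx}>0$ outside it.
The combination $x\Delta_x-\Delta$ is then nonnegative at $r_+$ and increasing, so
\begin{equation}
x\Delta_x-\Delta=x^2\gamma-a^2>0\qquad(r>r_+).
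\label{eq:attr}
\end{equation}
In Secs.~\ref{sec:planar} and~\ref{sec:closed} we also assume $\gamma'<0$. For the hair~\eqref{eq:hair}, with
$\rho=r/\ell$,
\begin{align}
2r^3\Delta_{xx}&=1-\tfrac12\alpha\ell\,\rho^2(3-\rho)e^{-\rho}\ge1-0.4\,\alpha\ell,\\
-r^4\gamma'&=3-\tfrac12\alpha\ell\,\rho^2(1+\rho)e^{-\rho}\ge3-\alpha\ell .
\end{align}
Both assumptions therefore hold for $\alpha\ell\le1$, which we adopt from now on. This includes the whole range
$0\le\alpha\le1$, $0\le\beta<2$.

The black-hole region ends where $\Delta=\Delta'=0$. Solving these two equations gives its boundary in
parametric form,
\begin{equation}
\ell=\frac{r_+h_+}{2(r_+-a^2)},\qquad \alpha=\frac{h_+}{r_+^2}\,e^{r_+/\ell},
\label{eq:boundary}
\end{equation}
where $h_+=2r_+-r_+^2-a^2$.

\section{Spinning-particle dynamics and conserved charges}
\label{sec:mpd}

Let $u^a$ and $S^{ab}$ be the momentum and the spin tensor per unit mass. The MPD equations are
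\begin{equation}
\frac{Du^a}{\dd\tau}=-\frac12R^a{}_{bcd}v^bS^{cd},\quad
\frac{DS^{ab}}{\dd\tau}=2u^{[a}v^{b]} .
\end{equation}
With the Tulczyjew condition $S^{ab}u_b=0$ they conserve $u^au_a=-1$ and $S^2=\frac12S^{ab}S_{ab}$, and the
tangent to the worldline is~\cite{Ehlers1977}
\begin{equation}
v^a\propto\left(4+R_{bcde}S^{bc}S^{de}\right)u^a+2S^{ab}R_{bcde}u^cS^{de}.
\label{eq:vp}
\end{equation}
The magnitude $S$ is the spin parameter of Ref.~\cite{DaluiGe2026}. Each Killing vector $k$ gives an exact
constant $Q_k=k\cdot u+\frac12S^{ab}\nabla_ak_b$~\cite{Dixon1970}. We write $\Et=-Q_{\partial_t}$ and
$\Jt=Q_{\partial_\phi}$.

On the equator the one-forms dual to $\partial_t$ and $\partial_\phi+a\partial_t$ are $-f\omega^0-a\,\dd\phi$ and
$x\,\dd\phi-a\omega^0$. By reflection symmetry their exterior derivatives contain no $\dd\theta$ there. For any
momentum and spin at an equatorial point we thus have
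\begin{align}
\Et&=\mathcal E-r\gamma S^{01},\nonumber\\
\Jt-a\Et&=Y+\big(\sqrt\Delta\,S^{13}-aS^{01}\big)/r ,
\label{eq:charges}
\end{align}
where $\mathcal E=-u_t=(\sqrt\Delta\,u^0+au^3)/r$ and $Y=u_\phi+au_t=ru^3$.

The contraction of $S^{ab}$ with two covectors is at most $S$ times the area spanned by their projections
orthogonal to $u$. With $u_\perp^2=(u^2)^2+(u^3)^2$ this gives
\begin{equation}
|S^{01}|\le S\,u_\perp,\qquad |S^{13}|\le S\,u^0 .
\label{eq:Sbounds}
\end{equation}

\section{Orbital setup and response to the hair}
\label{sec:setup}

We construct the initial data as in Ref.~\cite{DaluiGe2026}. A seed geodesic of the hairy background is
specified by its turning points $r_p$, $r_a$ and $\theta_{\min}$. The spinning particle starts on the equator at
a radius $r_0\in(r_p,r_a)$ with the momentum of the seed. The reference orbit has $a=0.9$, $r_p=4$, $r_a=12$ and
$r_0=8$, and we read its inclination as $\theta_{\min}=75^\circ$.

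Let the seed have energy $E<1$, angular momentum $L$ and Carter constant $K$~\cite{Carter1968}. Define
\begin{gather}
b=a(L-aE),\quad d=K+b/E,\quad y=a\cos\theta_{\min},\nonumber\\
W=x+K,\qquad P=Ex-b=E(W-d).
\end{gather}
The radial equation is $(\Sigma\,\dd r/\dd\tau)^2=W\R$, with
\begin{equation}
\R=P^2/W-\Delta ,
\end{equation}
and $P>0$ on the orbit. The constants are fixed by
\begin{equation}
\begin{gathered}
\R(x_p)=\R(x_a)=0,\\
P(-y^2)=\mp\sqrt{(a^2-y^2)(K-y^2)},
\end{gathered}
\label{eq:turning}
\end{equation}
where the upper sign is for prograde motion. The orbit is bound if $\R>0$ between the turning points. The slope
$\Gamma=\R_x(x_p)\ge0$ vanishes on the separatrix. Appendix~\ref{app:convex} shows that every bound orbit obeys
\begin{equation}
d\ge\D(r_p)>0,\qquad \D=x\,\frac{x\Delta_x-\Delta}{x\Delta_x+\Delta}.
\label{eq:D}
\end{equation}
In particular $K>y^2$, because $K=y^2$ would give $Ed=-P(-K)=0$.

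Now let the hair depend on a parameter $\lambda$, and let a dot denote $\partial/\partial\lambda$ at fixed $a$,
$r_p$, $r_a$ and $\theta_{\min}$. Introduce
\begin{equation}
G(x)=\frac{\dot h\,W^2}{(x+y^2)\,P},
\label{eq:G}
\end{equation}
and let $\Lambda(x)$ be the linear function that agrees with $G$ at $x_p$ and $x_a$. The full response of the
radial potential, including the readjustment of the three constants, is
\begin{equation}
\dot\R=\frac{(x+y^2)P}{W^2}\,\big[\Lambda(x)-G(x)\big].
\label{eq:identity}
\end{equation}
With $C=Ed/(K-y^2)>0$, the constants change by
\begin{equation}
2\dot E=\Lambda_x,\qquad C\dot K=-\Lambda(-K).
\label{eq:EK}
\end{equation}

To derive these relations, write $\dot\R=PT/W^2-\dot h$ with $T=2W\dot P-P\dot K$. The function $T$ is a
polynomial of degree at most two in $x$. Differentiating the polar condition in Eq.~\eqref{eq:turning} gives
$T(-y^2)=0$, and the radial conditions give $T=(x+y^2)G$ at $x_p$ and $x_a$. Hence $T=(x+y^2)\Lambda$, which is
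Eq.~\eqref{eq:identity}. The coefficient of $x^2$ in $T$ and its value at $x=-K$ give Eq.~\eqref{eq:EK}. Setting
$\dot h=0$ in the same argument shows that the Jacobian of Eq.~\eqref{eq:turning} is invertible, so the constants
depend smoothly on $\lambda$.

The effect of the hair is therefore the gap between a function and its chord. We call the deformation
\emph{convex} if $G$ is positive, bounded and strictly convex for $x\ge x_p$. It is then also decreasing.
Appendix~\ref{app:convex} proves convexity, at every inclination, in the following cases.
\begin{itemize}
\item[(a)] $\dot h$ is positive, nonincreasing and convex in $x$. Examples are the Kerr--Newman charge and any
hair $h\propto r^{-j}$ with $j\ge0$ and positive coefficient.
\item[(b)] The amplitude $\alpha$ increases, and either $r_p\ge3\ell$ or $\D(r_p)\ge\frac32\ell^2$.
\item[(c)] The reach $\ell$ increases, so that $\beta$ decreases, and $r_p\ge4.31\,\ell$.
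\end{itemize}
The condition on $\D$ holds for \emph{all} bound orbits when $r_+\ge\sqrt3\,\ell$, which includes every black
hole with $\alpha\le1$ and $\beta\ge1$. It also holds for $r_p\ge4$ whenever $\alpha\le1$ and $\beta\ge0$.

\section{Results}
\label{sec:results}

\subsection{The separatrix and capture at small spin}
\label{sec:separatrix}

\emph{Along a convex deformation of any finite size, a bound orbit stays bound, $E$ and $K$ decrease, and
$\Gamma$ increases. The separatrix therefore moves strictly inward.}

Indeed, $G$ is positive and decreasing, so $\Lambda_x<0$ and $\Lambda(-K)>0$. Equation~\eqref{eq:EK} then gives
$\dot E<0$ and $\dot K<0$. A strictly convex function lies below its chord, so $\dot\R>0$ between the turning
points and
\begin{equation}
\dot\Gamma=\left.\frac{(x+y^2)P}{W^2}\,(\Lambda_x-G_x)\right|_{x_p}>0 .
\label{eq:Gammadot}
\end{equation}
The solution of Eq.~\eqref{eq:turning} cannot be lost on the way. The constant $K$ stays between $y^2$ and its
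initial value, and it determines $E$ and $b$ continuously through $P=\sqrt{\Delta W}$ at $x_p$ and $x_a$.
Equation~\eqref{eq:D} keeps the Jacobian invertible.

For $r_p=r_a$ the chord becomes a tangent, and Eq.~\eqref{eq:identity} gives $\dot\R_{xx}<0$ at the orbit.
Marginally stable spherical orbits thus become stable. This accounts for the trend seen in Ref.~\cite{Yang2026}
and extends it to all inclinations and black-hole spins.

The capture threshold at small spin follows at once. According to Ref.~\cite{Seenivasan2026}, to first order in
the spin a worldline within $O(S)$ of the true one obeys separated equations in the metrics~\eqref{eq:metric}.
Its radial potential can be written as $\R+S\R_1$, where $\R_1$ is linear in the spin direction and smooth in the
orbital and background parameters. Near a point of the separatrix with $\R_{xx}(x_p)>0$, the minimum of $\R$ just
inside the pericenter is $-\Gamma^2/2\R_{xx}+O(\Gamma^3)$. Spin directions with $\R_1(x_p)<0$ strengthen this
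barrier. Those with $\R_1(x_p)>0$ remove it at
\begin{equation}
\Sc=\frac{\Gamma^2}{2\R_{xx}\R_1}\,\big[1+O(\Gamma)\big].
\end{equation}
The coefficient of $\Gamma^2$ is smooth and positive, so
\begin{equation}
\frac{\partial\ln\Sc}{\partial\lambda}=\frac{2\dot\Gamma}{\Gamma}+O(1).
\label{eq:small}
\end{equation}
\emph{Close to the separatrix, a convex deformation raises the threshold for every inclination and every
destabilizing spin direction.} This is the regime in which an astrophysical EMRI spin, $S\lesssim10^{-5}$, can
decide the fate of an orbit.

\subsection{Precession and the frequency comb}
\label{sec:precession}

The lines radiated by a geodesic lie at integer combinations of $\Omega_r$, $\Omega_\theta$ and $\Omega_\phi$. The
ratio $\Omega_\theta/\Omega_r$ measures the advance of the pericenter within the orbital plane and is independent
of the unit of time. \emph{At fixed turning points, a convex deformation strictly lowers
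$\Omega_\theta/\Omega_r$, at every inclination.}

To show this, put $\cos\theta=\cos\theta_{\min}\sin\psi$ and $z=a\cos\theta$. The polar equation becomes
$(\Sigma\,\dd\psi/\dd\tau)^2=U$, with
\begin{equation}
U=a^2+K+2Eb-(1-E^2)(y^2+z^2).
\end{equation}
The frequency ratio is the radial period in Mino time~\cite{Mino2003}, $\oint\dd r/\sqrt{W\R}$, divided by the
polar one, $\oint\dd\psi/\sqrt U$. The limits of both integrals are fixed. Hence
\begin{equation}
\frac{\partial}{\partial\lambda}\ln\frac{\Omega_\theta}{\Omega_r}
=-\frac12\left\langle\frac{\dot\R}{\R}+\frac{U\dot K-W\dot U}{WU}\right\rangle ,
\label{eq:ratio}
\end{equation}
where the brackets denote the Mino-time average over the two motions. The first term in the average is positive
by Eq.~\eqref{eq:identity}.

For the second term we use $b+Ey^2=(C-E)(K-y^2)$. The polar condition then reads $a^2-y^2=(C-E)^2(K-y^2)$, and
its derivative is $\dot b=-y^2\dot E+\frac12(C-E)\dot K$. Substitution gives
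\begin{align}
U&=(1-E^2+EC)W-(1-E^2)\Sigma-CP,\\
\dot U&=(1-E^2+EC)\dot K+2\dot E\,(E\Sigma-P).
\end{align}
Equation~\eqref{eq:EK} implies $\Lambda=2W\dot E-C\dot K$, and therefore
\begin{equation}
U\dot K-W\dot U=P\Lambda-\Sigma\big[(1-E^2)\dot K+2EW\dot E\big].
\label{eq:positive}
\end{equation}
Each of the three contributions on the right is positive along the orbit, which proves the statement.

The dephasing found in Ref.~\cite{DaluiGe2026} for a nonspinning secondary thus has a definite sign in this
ratio, and it cannot cancel for special values of the amplitude. For the reference orbit the shift grows strictly
with $\alpha$, and it grows strictly as $\beta$ decreases from $2$ to $0.15$.

\subsection{Equatorial capture to all orders in the spin}
\label{sec:planar}

We now make no expansion in $S$. Take a co-rotating equatorial seed, so that $y=0$, $K=X^2$ and $b=aX$ with
$X=L-aE>0$. The spin points along $e_\theta$, opposite to the orbital angular momentum. Its components are
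$S^{13}=-Su^0$, $S^{01}=Su^3$ and $S^{03}=-Su^1$.

The in-plane curvature components are $R_{0101}=f''/2$ and $R_{0303}=-R_{1313}=\gamma$, so Eq.~\eqref{eq:vp}
gives
\begin{equation}
v\propto(1-S^2\gamma)(u^0e_0+u^1e_1)+(1-\tfrac12S^2f'')u^3e_3 .
\end{equation}
Where $S^2\gamma<1$, the turning points are therefore the zeros of $u^1$. The charges~\eqref{eq:charges} become
$\mathcal E-S\gamma Y$ and $Y-S\mathcal E$. At launch $(\mathcal E,Y)=(E,X)$, and so
\begin{equation}
Y=X\,\frac{1-S^2\gamma_0}{1-S^2\gamma},\qquad \mathcal E=E+\frac{Y-X}{S},
\label{eq:Y}
\end{equation}
with $\gamma_0=\gamma(r_0)$. The mass shell requires
\begin{equation}
\mathcal E\ge V(r,Y)=\frac{aY+\sqrt{\Delta\,(x+Y^2)}}{x},
\end{equation}
with equality when $u^1=0$. For $h=0$ this is the known Kerr solution~\cite{Tod1976,Saijo1998}.

Define the barrier function $\B(r,S)=V-\mathcal E$. For spins with $S^2\gamma(r_+)<1$, the particle is captured
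exactly when $\B<0$ on $(r_+,r_0)$. Eliminating $S$ with Eq.~\eqref{eq:Y} gives, for $r<r_0$,
\begin{equation}
\B=V(r,Y)-E-\sqrt{(Y-X)(\gamma Y-\gamma_0X)} .
\label{eq:B}
\end{equation}
This is convex in $Y$, since $V$ is convex and a geometric mean is concave. Moreover, $Y$ increases with $S$. The
spins with $\B<0$ at a given radius therefore form an interval, and so do the captured spins. There are no
alternating bands of capture and survival.

Suppose that the interval of captured spins is not empty, and let $\Sc>0$ be its lower end. If the horizon is
nondegenerate, $V$ has infinite slope there, so at $S=\Sc$ the barrier touches zero at some radius $r_c>r_+$.
Convexity gives $\B(r_c,S)>0$ for $0\le S<\Sc$. The case $S=0$ shows that $r_c<r_p$.

\emph{Any further deformation strictly raises $\Sc$, provided that along it}
\begin{itemize}
\item[(i)] \emph{the deformation is convex, and $G$ is also strictly convex for $x\ge x_c$ wherever $P>0$;}
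\item[(ii)] \emph{$\dot\eta$ is nonincreasing and convex in $x$ for $x\ge x_c$;}
\item[(iii)] $\Sc\,\big[a+2\sqrt{\Delta(r_c)}\big]\le r_c^2$.
\end{itemize}
In these conditions $\Sc$ and $r_c$ keep their values in the initial background.

For the proof, fix $r=r_c$ and $0<S\le\Sc$. Initially $\B\ge0$. We show that $\dot\B>0$ whenever $\B=0$. Then
$\B(r_c,S)>0$ in every later background for all these spins, and by continuity for slightly larger ones.

Put $N_s=\sqrt{\Delta/(x+Y^2)}$. Differentiation gives
\begin{equation}
\dot\B=\frac{\dot\eta}{2N_s}+\Big(V_Y-\frac1S\Big)\dot Y+\frac{\dot X}{S}-\dot E .
\end{equation}
By (iii), $V_Y=(a+N_sY)/x<1/S$. By (ii), $\dot\gamma\le\dot\gamma_0\le0$. The inequality $S^2\gamma<1$ is thus
preserved, and
\begin{equation}
\frac{\dot Y}{Y}-\frac{\dot X}{X}
=\frac{S^2\dot\gamma}{1-S^2\gamma}-\frac{S^2\dot\gamma_0}{1-S^2\gamma_0}\le0 .
\end{equation}
Using $YV_Y=V-N_s$ and $\B=0$, we find
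\begin{equation}
\dot\B\ge\frac{\dot\eta(x_c)}{2N_s}+(E-N_s)\frac{\dot X}{X}-\dot E .
\label{eq:Bdot}
\end{equation}
The spin now appears only through $N_s$.

We compare $N_s$ with the increasing function $N(x)=P/W=E(1-d/W)$ of the seed. On one side,
$N_s^2\le\Delta/W$ at $x_c$, and $\Delta/W$ increases with $x$ by Eq.~\eqref{eq:attr}. Hence $N_s<N(x_p)$. On the
other side, the equation $\B=0$ can be rearranged as
\begin{equation}
W(N_s-N)=(Y-X)\Big[\frac xS-a-N_s(Y+X)\Big].
\end{equation}
Since $N_s(Y+X)<2\sqrt\Delta$, condition (iii) gives $N_s\ge N(x_c)$. There is therefore a point
$\hat x\in[x_c,x_p)$ with $N(\hat x)=N_s>0$.

For the equatorial seed, $T=x\Lambda$ and Eq.~\eqref{eq:G} read
\begin{equation}
\frac{\Lambda}{2W}=\dot E-(E-N)\frac{\dot X}{X},\qquad \frac{G}{2W}=\frac{\dot\eta}{2N}.
\end{equation}
Evaluating these at $\hat x$ turns Eq.~\eqref{eq:Bdot} into
\begin{equation}
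\dot\B\ge\frac{\dot\eta(x_c)-\dot\eta(\hat x)}{2N_s}+\frac{G(\hat x)-\Lambda(\hat x)}{2W(\hat x)}>0 .
\end{equation}
The first term is nonnegative by (ii). The second is positive because a strictly convex function lies above the
extension of its chord. This completes the proof.

The hypotheses are easy to check. When $\alpha$ increases, (ii) always holds, and (i) follows from
$\D(r_p)\ge\frac32\ell^2$. When $\ell$ increases, both hold if $X^2\ge3\ell^2$ and $r_c\ge1.62\,\ell$
(Appendix~\ref{app:convex}). Condition (iii) holds for every $\Sc\le1$ if $h\ge0$ is nonincreasing outside the
horizon. In that case $a\le1\le r_+$ and $\Delta\le(r-1)^2$, so $a+2\sqrt\Delta\le2r-1\le r^2$.

Consider the equatorial version of the reference orbit. In Kerr it has $X=1.99130$ and $E=0.94092$. The peak of
$\B$ lies near $r=2.3$, with height $4\times10^{-4}$ at $S=0.82$ and $-1.4\times10^{-3}$ at $S=0.84$, so that
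\begin{equation}
\Sc^{\rm Kerr}\simeq0.82 .
\end{equation}
For $\alpha\le1$ and $\beta\ge0$ one has $h\le4e^{-2}$, and hence $\Delta\le(r-1)^2+0.352$. Condition (iii) then
holds for spins up to $0.85$ at every radius outside the Kerr horizon. The threshold of this orbit therefore
exceeds its Kerr value for \emph{every} black hole with $0<\alpha\le1$ and $0\le\beta<2$.

\subsection{Can the hair prevent capture altogether?}
\label{sec:closed}

\emph{For the equatorial reference orbit and $(\alpha,\beta)=(0.9,0.8)$, the particle never reaches $r=2$ for any
spin with $S^2\gamma_0<1$, which includes all $S\le22$.} The capture interval present in Kerr has closed
completely.

This follows from a lower bound on Eq.~\eqref{eq:B} that does not involve the spin. For $\sigma>0$ and
$q^2\le\Delta$, the arithmetic--geometric mean and Cauchy--Schwarz inequalities give
\begin{gather}
\sqrt{(Y-X)(\gamma Y-\gamma_0X)}\le\frac{\sigma(Y-X)}2+\frac{\gamma Y-\gamma_0X}{2\sigma},\nonumber\\
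\sqrt{\Delta(x+Y^2)}\ge qY+r\sqrt{\Delta-q^2}.
\end{gather}
With $q=\frac12x(\sigma+\gamma/\sigma)-a$ the terms in $Y$ cancel, leaving
\begin{equation}
\B\ge\frac{\sqrt{\Delta-q^2}}{r}+\frac X2\Big(\sigma+\frac{\gamma_0}{\sigma}\Big)-E .
\label{eq:closed}
\end{equation}

In this background $X=1.98413$, $E=0.94078$ and $\gamma_0=0.00195$. At $r=2$ we have $\Delta=0.93843$ and
$\gamma=0.11162$. The choice $\sigma=2/3$ gives $q=0.7682$ and
\begin{equation}
\B\ge0.2950+0.6642-0.9408>0.018 .
\end{equation}
This covers all spins with $S^2\gamma(2)<1$. For larger spins the surface $S^2\gamma=1$ lies at $r\ge2$, and the
particle cannot reach it because $Y(1-S^2\gamma)$ is a nonzero constant.

\subsection{Inclined orbits at finite spin}
\label{sec:horizon}

Off the equator the nonlinear motion has no known effective radial potential, but the horizon itself imposes a
constraint. \emph{If the horizon is degenerate, no MPD solution launched from a seed with $b>Ex_+$ crosses it as
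long as $S<\min(S_H,S_L)$, where}
\begin{equation}
S_H=\frac{x_+}{a},\quad
S_L=\frac{x_0\,(b-Ex_+)}{aP(x_0)+\sqrt K\,|a^2-x_+x_0\gamma_0|}.
\label{eq:SHSL}
\end{equation}
The statement holds for all time and every spin direction, whether the motion is regular or chaotic. It rests on
the fact that an absorbed body must carry more energy than $\Omega_H\Jt$, where $\Omega_H=a/(x_++a^2)$. This fact
is familiar from tests of cosmic censorship with spinning bodies~\cite{Wald1972,Wald1974,Needham1980}. We need it
for a general mass function and with an explicit range of spins.

Let $\chi=(x_++a^2)\partial_t+a\partial_\phi$ generate the horizon. The form
$\omega=\omega^0+\Sigma\,\dd r/\Delta$ is regular on the future horizon, and the one-form dual to $\chi$ is
\begin{equation}
\chi^\flat=(x_++z^2)\Big(\dd r-\frac\Delta\Sigma\,\omega\Big)+\frac{a(x-x_+)\sin^2\theta}{\Sigma}\,\omega^3 .
\end{equation}
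At $r=r_+$ its exterior derivative is
\begin{equation}
\begin{gathered}
\tfrac12\dd\chi^\flat=\chi^\flat\wedge w-\tfrac12\Delta'\,\dd r\wedge\omega,\\
w=a\sin\theta\;\Sigma^{-3/2}\,(z\,e^2+r\,e^3).
\end{gathered}
\end{equation}
Here $w\cdot\chi=0$ and $|w|=a\sin\theta/\Sigma\le a/x_+$.

Adding a multiple of the null vector $\chi$ makes $w$ orthogonal to $u$ without changing its norm. The projection
of $\chi$ orthogonal to $u$ has norm $\nu=-\chi\cdot u>0$. Hence $|S^{ab}\chi_aw_b|\le\nu Sa/x_+$. Since
$\dd r\wedge\omega=e^1\wedge e^0$, Eq.~\eqref{eq:Sbounds} shows that at any horizon crossing
\begin{equation}
-Q_\chi\ge\nu\,(1-S/S_H)-\tfrac12\Delta'(r_+)\,S\,u_\perp .
\label{eq:crossing}
\end{equation}
For a degenerate horizon and $S<S_H$, the right side is positive.

The same charge can be evaluated at launch. Equation~\eqref{eq:charges} gives
\begin{equation}
-Q_\chi=Ex_+-b-\frac{a\sqrt{\Delta_0}}{r_0}S^{13}+\frac{a^2-x_+x_0\gamma_0}{r_0}S^{01}.
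\end{equation}
At that point $u^0=P(x_0)/(r_0\sqrt{\Delta_0})$ and $u_\perp=\sqrt K/r_0$. By Eq.~\eqref{eq:Sbounds}, $-Q_\chi$ is
negative for $S<S_L$, so a crossing is impossible.

\begin{table}[t]
\caption{The bounds~\eqref{eq:SHSL} for the inclined reference orbit, $\theta_{\min}=75^\circ$, at four points of
the horizon boundary~\eqref{eq:boundary}. The seed constants solve Eq.~\eqref{eq:turning}. The last two columns
are rounded down.}
\label{tab:horizon}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$r_+$ & $\alpha$ & $\beta$ & $E$ & $b$ & $K$ & $S_H$ & $S_L$\\
\colrule
0.90 & 0.604 & 0.200 & 0.9403 & 1.680 & 4.018 & 0.900 & 1.08\\
0.92 & 0.719 & 0.464 & 0.9407 & 1.697 & 4.098 & 0.940 & 1.06\\
0.95 & 0.925 & 0.728 & 0.9409 & 1.709 & 4.154 & 1.002 & 1.01\\
0.96 & 1.005 & 0.794 & 0.9410 & 1.711 & 4.164 & 1.024 & 0.99\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:horizon} applies the bound to the inclined orbit of Ref.~\cite{DaluiGe2026}. At
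$(\alpha,\beta)\simeq(0.925,0.728)$, no particle with $S\le1$ ever enters the black hole, whatever its spin
direction. In Kerr the same orbit was found to be captured already at $S\simeq0.66$. The first row lies next to
$(0.6,0.2)$, the one grid point at which Ref.~\cite{DaluiGe2026} saw no capture at $S=1$.

\section{Physical interpretation and limitations}
\label{sec:disc}

Two mechanisms protect the orbit. The first is described by Eq.~\eqref{eq:identity}. Keeping the turning points
fixed subtracts a chord from the deformation, so its convexity matters and its sign alone does not. To see the
difference, take $\dot h=2r\,\delta m(r)$, with $\delta m$ nonincreasing, equal to a positive constant near and
inside $r_p$, and zero at $r_a$. This lowers the effective mass and has nonnegative energy density. Yet
$\Lambda_x=-G(x_p)/(x_a-x_p)$ falls below $G_x(x_p)$ at small eccentricity. By Eqs.~\eqref{eq:Gammadot}
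and~\eqref{eq:small}, such a deformation moves the separatrix outward and \emph{lowers} the threshold.

The second mechanism acts near the horizon boundary. At $a=0.9$ the hair raises $\Omega_H$ from $0.31$ to
$0.52$--$0.56$, while the reference orbit has $E/L\simeq0.34$. The particle then carries too much angular momentum
to be absorbed, unless its spin cancels the excess.

The results leave several gaps. We have not proved monotonicity when the spin and the inclination are both
finite, and we have not derived the inclined Kerr value $0.66$. The equatorial thresholds are higher than the
inclined ones of Ref.~\cite{DaluiGe2026} and should not be used as estimates of them. Away from the horizon
boundary, Eq.~\eqref{eq:crossing} excludes capture only if $u_\perp$ is bounded. Our convexity estimates for
increasing $\alpha$ also leave out some orbits with $r_p<3\ell$ around holes with $r_+<\sqrt3\,\ell$.

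The statements for $S\sim1$ concern the pole--dipole model. At such spins the tangent~\eqref{eq:vp} can become
spacelike near the hole. Our bounds hold for as long as the solution exists, but they do not exclude this
breakdown. Radiation reaction is not included. Finally, a frequency shift at fixed turning points does not by
itself make the hair measurable, because a different Kerr orbit may share the same
frequencies~\cite{Glampedakis2006}.

\section{Conclusions}
\label{sec:concl}

We have reduced the response of a bound orbit to any change of the mass function to the
identity~\eqref{eq:identity}. For convex hair it implies an inward shift of the separatrix, a higher capture
threshold at small spin and a smaller pericenter precession, at every inclination. On the equator the rise of the
threshold persists to all orders in the spin, and the hair can remove spin-induced capture completely. On the
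horizon boundary, the inclined orbit of Ref.~\cite{DaluiGe2026} cannot cross the horizon for spins up to
$0.9$--$1.0$, in any direction and at any time.

The main remaining problem is the threshold of inclined orbits at finite spin away from that boundary. It would
also be useful to combine Eq.~\eqref{eq:ratio} with the radiative fluxes, to learn how much of the dephasing
survives a fit to Kerr inspirals.

\appendix

\section{Convexity estimates}
\label{app:convex}

\paragraph*{Lower bound on $d$.}
Let $k=x/W\le1$ and $\kappa=x\Delta_x/\Delta>1$, so that $\D=x(\kappa-1)/(\kappa+1)$. At the pericenter,
$\R=0$ and $\Gamma\ge0$ give $2Ex/P\ge\kappa+k$. Thus $E>0$ and
\begin{equation}
\frac{2x}{W-d}\ge\kappa+k,\qquad d\ge W\,\frac{\kappa-k}{\kappa+k}\ge\D ,
\label{eq:peri}
\end{equation}
which proves Eq.~\eqref{eq:D}.

Convexity of $\Delta$ implies $\kappa\ge x/(x-x_+)$, and hence $\D>x_+/2$. So $\D\ge\frac32\ell^2$ everywhere if
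$r_+\ge\sqrt3\,\ell$. For the hair~\eqref{eq:hair}, the inequalities $\Delta'(r_+)\ge0$ and
$\rho(1-\rho/2)e^{-\rho}<0.231$ give
\begin{equation}
r_+\ge1-0.231\,\alpha\ell .
\end{equation}
This exceeds $\sqrt3\,\ell$ for $\alpha\le1$ and $\ell\le\frac12$. Together with
$a^2\le x_+^2\gamma(r_+)\le r_+$, it also gives $x_+>\frac34a^2$ whenever $\alpha\ell\le1$.

For $r\ge4$, $\alpha\le1$ and $\ell\le1$, we have $x\Delta_x-\Delta\ge0.85r-1$ and $\Delta\le(r-1)^2+0.3$. The
inequality $\D\ge\frac32$ then follows from $0.85r^3-4r^2+4.725r-2.4>0$, which is true for $r\ge4$.

\paragraph*{Cases (a) and (c).}
Write
\begin{equation}
G=\frac{\dot h}{E}\left(1+\frac{d}{W-d}\right)\left(1+\frac{K-y^2}{x+y^2}\right).
\end{equation}
Where $P>0$, both brackets are positive, strictly decreasing and strictly convex. Multiplying them by a positive,
nonincreasing convex function preserves these properties, which proves (a).

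Put $n=r/2\ell$. When $\ell$ increases, $\dot h\propto r^3e^{-r/\ell}$ satisfies
$x\dot h_x/\dot h=\frac32-n$ and $x^2\dot h_{xx}/\dot h=n^2-\frac52n+\frac34$. It is decreasing and convex for
$r\ge4.31\,\ell$, which proves (c).

\paragraph*{Case (b).}
Define
\begin{equation}
A=\frac{xd}{W(W-d)},\quad \epsilon=\frac{y^2}{x+y^2},\quad B=1-k-\epsilon ,
\end{equation}
with $A,B>0$. If $g$ denotes the first bracket in $G$, then $xg_x/g=-A$ and $x^2g_{xx}/g=2A(A+k)$. The second
bracket obeys the same relations with $B$ in place of $A$. For $\dot h=xe^{-r/\ell}$ we have
$x\dot h_x/\dot h=1-n$ and $x^2\dot h_{xx}/\dot h=n(n-\frac32)$. The product rule gives
\begin{equation}
F\equiv\frac{x^2G_{xx}}{G}=n\big(n-\tfrac32\big)+2(n-\epsilon)(A+B)+2A^2 .
\end{equation}
This is positive for $r\ge3\ell$. For smaller radii we assume $\D(r_p)\ge\frac32\ell^2$ and treat the two signs
of $b$ separately.

If $b\ge0$, then $W-d\le x$, so $A=x/(W-d)-k\ge B+\epsilon$. It follows that $A^2\ge\epsilon(A+B)$. Also
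$A\ge d/(x+d)\ge3/(3+8n^2)$. With $\rho=2n$,
\begin{equation}
\frac Fn\ge n-\frac32+\frac{6}{3+8n^2}=\frac{\rho^3-3\rho^2+\frac32\rho+\frac32}{3+2\rho^2}.
\end{equation}
The minimum of the numerator on $\rho\ge0$ is $1-1/\sqrt2>0$. Thus $G$ is strictly convex wherever $P>0$,
including the region inside the pericenter needed in Sec.~\ref{sec:planar}.

If $b<0$ and $r_p<3\ell$, then $W-d>x$, and Eq.~\eqref{eq:peri} gives $\kappa+k<2$ at the pericenter. There
$\D\ge\frac32\ell^2>x/6$, so $\kappa>\frac75$ and $k<\frac35$. Equation~\eqref{eq:peri} now yields
\begin{equation}
d>\frac{x(\kappa-1)}{k}=\D\,\frac{\kappa+1}{k}>6\ell^2 .
\end{equation}
The bound $\kappa<2$ also gives $x_p>3\D\ge\frac92\ell^2$ and $x_p>2x_+>\frac32a^2$. For $x\ge x_p$ we therefore
have $n>1.06$ and $\epsilon<\frac25$. Moreover $A\ge k^2d/x\ge3k^2/2n^2$, so that $A-k\ge-n^2/6$. Hence
\begin{equation}
F\ge n\big(n-\tfrac32\big)+2\big(n-\tfrac25\big)\big(\tfrac35-\tfrac16n^2\big)
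\end{equation}
for $1.06\le n\le\frac32$. On this interval the first term exceeds $-0.47$. The second is concave and exceeds
$0.49$ at both ends. This proves (b).

\paragraph*{Increasing $\ell$ on the equator.}
For $y=0$ and $\dot h\propto r^3e^{-r/\ell}$, the product rule gives
\begin{equation}
F=\big(n-\tfrac12\big)(n-2+2A+2B)-\tfrac14+2A^2 .
\end{equation}
If $b\ge0$ and $K\ge3\ell^2$, then $A\ge B\ge3/(3+4n^2)$. The identity
\begin{equation}
n-\frac52+\frac{12}{3+4n^2}=\frac{(2n-3)^2(n+\frac12)}{3+4n^2}
\end{equation}
shows that $F\ge\frac12(n-1)+2B^2$ for $n\ge\frac12$. This is positive, because $B\ge\frac37$ when $n\le1$.
Finally, $\dot\eta\propto re^{-r/\ell}$ is decreasing and convex in $x$ when $\rho^2-\rho-1\ge0$, which holds for
$r\ge1.62\,\ell$. Conditions (i) and (ii) of Sec.~\ref{sec:planar} follow.

\end{document}
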